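\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\Br}{{\cal B}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\title{Weak radiative hyperon decays: two sum rules and unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The five measured weak radiative decays of octet hyperons are described
together. Absorptive parts of the amplitudes are fixed by unitarity.
Dispersive parts are assumed to come from the two time orderings of the process
$su\to ud\gamma$, with unrelated strengths. Two sum rules then give the rates
and asymmetries of $\Sigma^+\to p\gamma$ and $\Lambda\to n\gamma$ from the two
$\Xi^0$ decays. Four parameters yield $\chi^2=3.4$ for the ten observables that
the latest analysis fits with eight. If the older $\Xi^0\to\Sigma^0\gamma$ data
are added, a fifth parameter, a correction of 10--15\%, is needed. The
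$\Lambda\to n\gamma$ asymmetry is small because three quarters of that rate is
absorptive. The ratio of the two parity-violating amplitudes, which in the SU(3)
limit is $+1$ if Hara's theorem holds and $-1$ in the models violating it, is
found to be $+0.5\pm0.1$ without a pole model for the parity-conserving
amplitudes. The $\Xi^-\to\Sigma^-\gamma$ asymmetry is predicted to be small.
\end{abstract}

\section{INTRODUCTION}

The theory of weak radiative hyperon decays (WRHD's) has been in difficulty
since a large negative asymmetry was seen in $\Sigma^+\to p\gamma$ in 1969
\cite{Gershwin}. By Hara's theorem \cite{Hara}, gauge invariance, CP and exact
SU(3) forbid the parity-violating amplitude of this decay. Either SU(3) breaking
is unexpectedly effective here, or the theorem fails.

\.Zenczykowski \cite{Zen99} (see also \cite{LZ}) proposed to decide by the sign
of the $\Xi^0\to\Lambda\gamma$ asymmetry. He took the parity-conserving
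amplitudes from the pole model. For the asymmetries of $\Sigma^+\to p\gamma$,
$\Lambda\to n\gamma$, $\Xi^0\to\Lambda\gamma$ and $\Xi^0\to\Sigma^0\gamma$ he
then obtained the signs $(-,-,-,-)$ if the theorem holds and $(-,+,+,-)$ if it
does not. He also asked that a solution should account for all WRHD's, to about
20\%, with very few parameters.

The sign proved to be negative \cite{NA48}, but the description asked for has
not been found. The broken-SU(3) and quark models of refs.\cite{Zen06,Dubovik}
disagree with the BESIII measurement of $\Lambda\to n\gamma$ \cite{BES}, which
halved the rate and gave a small asymmetry. Covariant chiral perturbation theory
\cite{Shi} accommodates this decay. However, it leaves the real part of each
parity-conserving amplitude free, and gives
$\alpha(\Sigma^+\to p\gamma)\approx-0.3$ instead of $-0.7$. A review of 2025
found no approach that fits all the data \cite{Review}. Most recently, Chen et
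al.\ \cite{Chen} fitted the ten observables with eight real parameters of broken
SU(3). As they note, the $\Sigma^+$ asymmetry is an input of their fit.

In this paper I show that four parameters, all measurable in $\Xi^0$ decays,
describe the same ten numbers. The two ingredients are old. The two-quark
weights used below are those of Table 3 in ref.\cite{Zen99}, and general
two-quark amplitudes were studied in refs.\cite{VS,Dubovik}. Unitarity was
applied to WRHD's in refs.\cite{ZK,Farrar,KS} and is built into the chiral
calculations \cite{ChPT,Shi}. BESIII noted that its $\Lambda\to n\gamma$ rate is
consistent with the unitarity limit. The new step is to impose the quark
relations on the {\em dispersive parts only}, for each photon helicity
separately, and to leave the strengths of the two time orderings free.

The quark structure of the dispersive parts is an assumption, stated in Section
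3.2. I do not derive it from QCD. I derive its consequences and test them. All
numbers were evaluated by hand from the formulas given.

\section{DATA BASIS AND HELICITY AMPLITUDES}

Let $A$ and $B$ be the parity-violating and parity-conserving coefficients of
the dipole coupling
$\bar u_f\,i\sigma^{\mu\nu}k_\nu(B+A\gamma_5)u_i\,\epsilon^*_\mu$, and let
$H_\pm=B\pm A$. With photon energy $k$,
\begin{equation}
\Gamma=\frac{k^3}{2\pi}\left(|H_+|^2+|H_-|^2\right),\qquad
\alpha=\frac{|H_+|^2-|H_-|^2}{|H_+|^2+|H_-|^2}.
\end{equation}
The amplitude $H_+$ sends the final baryon along the spin of the parent, so that
the photon has helicity $-1$. The branching ratio $\Br$ and the asymmetry fix
both moduli:
\begin{equation}
\label{moduli}
|H_\pm|^2=K\,\Br\,(1\pm\alpha),\qquad K=\frac{\pi}{\tau k^3},
\end{equation}
where $\tau$ is the lifetime of the parent. Numerical values of $\Br$ are in
units of $10^{-3}$, and those of $H_\pm$ in units of $10^{-8}\,{\rm GeV}^{-1}$.

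\begin{table}[ht]
\centering
\caption{Data. The lifetimes used for $\Sigma^+,\Lambda,\Xi^0,\Xi^-$ are
$0.8018$, $2.617$, $2.90\pm0.09$ and $1.639$, in units of $10^{-10}$ s.}
\begin{tabular}{lrrrrr}
\hline
Decay & $\Br$ & $\alpha$ & $K$ & $|H_-|$ & $|H_+|$\\
\hline
$\Sigma^+\to p\gamma$ & $0.996\pm0.028$ & $-0.69\pm0.05$ & 22.77 & 6.19 & 2.65\\
$\Lambda\to n\gamma$ & $0.832\pm0.066$ & $-0.16\pm0.11$ & 18.51 & 4.23 & 3.60\\
$\Xi^0\to\Lambda\gamma$ & $1.24\pm0.07$ & $-0.72\pm0.05$ & 11.43 & 4.94 & 1.99\\
$\Xi^0\to\Sigma^0\gamma$ (I) & $3.69\pm0.24$ & $-0.807\pm0.096$ & 45.05 & 17.33 & 5.66\\
$\Xi^0\to\Sigma^0\gamma$ (II) & $3.38\pm0.09$ & $-0.72\pm0.05$ & 45.05 & 16.18 & 6.53\\
$\Xi^-\to\Sigma^-\gamma$ & $0.127\pm0.023$ & $+1.0\pm1.3$ & 75.97 & & \\
\hline
\end{tabular}
\end{table}

Table 1 contains two data sets. Set I is exactly that of ref.\cite{Chen}, which
takes $\Xi^0\to\Sigma^0\gamma$ from BESIII alone. In Set II this entry is
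averaged with the fixed-target values $\Br=3.33\pm0.10$ and
$\alpha=-0.69\pm0.06$ \cite{Review}. The choice matters for one prediction, so
both sets are followed throughout.

Three of the asymmetries are close to $-0.7$, while that of $\Lambda\to n\gamma$
is much smaller. A satisfactory approach should explain both facts.

\section{THEORY - GENERAL}

\subsection{Unitarity}

CP violation is neglected. Consider the open $J=1/2$ channels of one parity at
the energy $W=m_i$. Normalize the decay amplitudes $d_c$ so that $|d_c|^2$ is
the branching fraction into channel $c$. To first order in the weak interaction,
unitarity and time reversal give $d=(1+iT)\,d^*$, where $1+iT$ is the symmetric
scattering matrix. To first order in $e$, the photon component of this equation
is
\begin{equation}
\label{watson}
\im d_\gamma=\frac12\sum_c T_{\gamma c}\,d_c^* ,
\end{equation}
with $c$ running over the baryon-pion channels.

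The elements $T_{\gamma c}$ are proportional to the photoproduction multipoles
$E_{0+}$ and $M_{1-}$. If $q$ is the pion momentum, the $s$-wave cross section
equals both $\pi|T_{\gamma c}|^2/2k^2$ and $4\pi(q/k)|E_{0+}|^2$. Hence
$|T_{\gamma c}|=\sqrt{8qk}\,|E_{0+}|$, and likewise for $M_{1-}$.

The relative sign of the two waves is also needed. For photon helicity $\lambda$
one has $\hat k\times\epsilon=-i\lambda\epsilon$. The $J=1/2$ part of the
photoproduction amplitude \cite{CGLN} is therefore
\begin{equation}
iE_{0+}\,\sigma\!\cdot\!\epsilon
+M_{1-}\,\sigma\!\cdot\!\hat q\;\sigma\!\cdot\!(\hat k\times\epsilon)
=i\,(E_{0+}-\lambda M_{1-}\,\sigma\!\cdot\!\hat q)\,\sigma\!\cdot\!\epsilon .
\end{equation}
The nonleptonic decay amplitude is $S-P\,\sigma\cdot\hat q$, with branching
fraction $|S|^2+|P|^2$ and asymmetry $2\re(S^*P)/(|S|^2+|P|^2)$. Multiplying it
by the adjoint of the photoproduction amplitude and averaging over $\hat q$
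leaves the factor $E_{0+}^*S+\lambda M_{1-}^*P$. Define
\begin{equation}
{\cal E}=\sum_c\sqrt{2qk}\;E_{0+}^{c*}S_c,\qquad
{\cal M}=\sum_c\sqrt{2qk}\;M_{1-}^{c*}P_c .
\end{equation}
Both are real, because the strong phases cancel in each isospin channel. Up to a
common factor $\im H_\pm$ equals ${\cal E}\mp{\cal M}$. The absorptive parts
alone would thus give the branching fraction and asymmetry
\begin{equation}
\label{abs}
\Br_{\rm abs}={\cal E}^2+{\cal M}^2,\qquad
\alpha_{\rm abs}=-\frac{2{\cal E}{\cal M}}{{\cal E}^2+{\cal M}^2}.
\end{equation}
Eq.(\ref{moduli}) now becomes
\begin{equation}
\label{master}
\Br\,(1\pm\alpha)=\Br_{\rm abs}(1\pm\alpha_{\rm abs})+\frac{(\re H_\pm)^2}{K}.
\end{equation}
No quark model has entered so far. Dropping the last term gives a lower bound
for each helicity. The sum of the two bounds is the limit of
refs.\cite{ZK,Farrar,KS}.

\subsection{Quarks}

For the dispersive parts $\re H_\pm$ I assume the following.

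1) They are matrix elements, between SU(6) spin-flavor wave functions, of a
transition $su\to ud\gamma$ that does not act on the spin of the third quark.

2) At least one of the pairs $su$ and $ud$ has spin zero.

3) The strength of the transition does not depend on the third quark. To test
this point I multiply the amplitudes with a nonstrange spectator by a factor
$\zeta>0$. The basic version has $\zeta=1$.

The reason for 2) is that, after a Fierz transformation, the left-handed
four-quark interaction annihilates and creates pairs with $J=0$
(cf.\ \cite{KPW}). If the photon is emitted after the $W$-exchange, the initial
pair has spin zero. If it is emitted before, the final pair has. Nothing is
assumed about the relative strength of these orderings. Any SU(3) breaking in
the active pair is therefore allowed, and so is a violation of Hara's theorem.

With color factored out, the states may be written as polynomials in commuting
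variables $u_a,d_a,s_a$, where $a=1,2$ means spin up, down. Annihilation is
differentiation, and a monomial with exponents $n_j$ has squared norm
$\prod n_j!$. With $[qq']=q_1q'_2-q_2q'_1$, the normalized states are
\begin{equation}
\begin{gathered}
p_a=\frac{u_a[ud]}{\sqrt3},\quad n_a=\frac{d_a[ud]}{\sqrt3},\quad
\Lambda_a=\frac{s_a[ud]}{\sqrt2},\quad
\Sigma^0_a=-\frac{u_a[ds]+d_a[us]}{\sqrt6},\\
\Sigma^+_a=\frac{u_a[us]}{\sqrt3},\quad \Sigma^-_a=\frac{d_a[ds]}{\sqrt3},\quad
\Xi^0_a=\frac{s_a[us]}{\sqrt3},\quad \Xi^-_a=\frac{s_a[ds]}{\sqrt3}.
\end{gathered}
\end{equation}
For either helicity, take the $z$ axis along the photon spin. The baryon then
goes from spin up to spin down, and the pair loses one unit of $S_z$. By 2), the
pair goes either from the singlet to $S_z=-1$, or from $S_z=+1$ to the singlet.
The most general operator is thus $x_\pm O_x+y_\pm O_y$, with real $x_\pm,y_\pm$
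and
\begin{equation}
O_x=u_2d_2\,(\partial_{u_1}\partial_{s_2}-\partial_{u_2}\partial_{s_1}),\qquad
O_y=[ud]\;\partial_{u_1}\partial_{s_1}.
\end{equation}
Removing the pair from the initial states $(\Sigma^+_1,\Lambda_1,\Xi^0_1)$ gives
\begin{align}
\partial_{u_1}\partial_{s_2}-\partial_{u_2}\partial_{s_1}:&\quad
(\sqrt3\,u_1,\ d_1/\sqrt2,\ \sqrt3\,s_1),\label{i0}\\
\partial_{u_1}\partial_{s_1}:&\quad
(-u_2/\sqrt3,\ d_2/\sqrt2,\ s_2/\sqrt3).\label{i1}
\end{align}
Removing it from the final states $(p_2,n_2,\Lambda_2,\Sigma^0_2)$ gives
\begin{align}
\partial_{u_2}\partial_{d_2}:&\quad
(u_1/\sqrt3,\ -d_1/\sqrt3,\ 0,\ 2s_1/\sqrt6),\label{f1}\\
\partial_{u_1}\partial_{d_2}-\partial_{u_2}\partial_{d_1}:&\quad
(\sqrt3\,u_2,\ \sqrt3\,d_2,\ \sqrt2\,s_2,\ 0).\label{f0}
\end{align}
The overlaps of (\ref{i0}) with (\ref{f1}), and of (\ref{i1}) with (\ref{f0}),
are the first two columns of Table 2. Up to normalization and phases they are
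the weights of ref.\cite{Zen99}.

\begin{table}[ht]
\centering
\caption{Matrix elements. The last two columns are used only in Section 4.6.}
\begin{tabular}{lcccc}
\hline
Decay & $O_x$ & $O_y$ & $O_t$ & $O_w$\\
\hline
$\Sigma^+\to p\gamma$ & $1$ & $-1$ & $2/3$ & $-1/3$\\
$\Lambda\to n\gamma$ & $-1/\sqrt6$ & $3/\sqrt6$ & $2/\sqrt6$ & $3/\sqrt6$\\
$\Xi^0\to\Lambda\gamma$ & $0$ & $2/\sqrt6$ & $0$ & $1/\sqrt6$\\
$\Xi^0\to\Sigma^0\gamma$ & $\sqrt2$ & $0$ & $-2\sqrt2/3$ & $-5\sqrt2/6$\\
$\Xi^-\to\Sigma^-\gamma$ & $0$ & $0$ & $0$ & $5/3$\\
\hline
\end{tabular}
\end{table}

\subsection{Sum rules}

The $\Xi^0$ amplitudes are practically real (Section 4.1), and each of them
isolates one ordering:
\begin{equation}
\label{xy}
x_\pm=\frac{1}{\sqrt2}\,H_\pm(\Xi^0\to\Sigma^0\gamma),\qquad
y_\pm=\sqrt{\frac32}\;H_\pm(\Xi^0\to\Lambda\gamma).
\end{equation}
Table 2 then gives, for each helicity,
\begin{align}
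\re H_\pm(\Sigma^+\to p\gamma)&=\zeta\,(x_\pm-y_\pm),\label{SR1}\\
\re H_\pm(\Lambda\to n\gamma)&=\zeta\,(3y_\pm-x_\pm)/\sqrt6,\label{SR2}
\end{align}
together with $\re H_\pm(\Xi^-\to\Sigma^-\gamma)=0$. For $\zeta=1$,
Eq.(\ref{master}) turns these into predictions of six observables from the four
measured in $\Xi^0$ decays. The only freedom left is the sign of $x_+y_+$ and
that of $x_-y_-$.

One consequence needs no numbers. Suppose that both signs are positive and that
the two $\Xi^0$ asymmetries have a common value $\alpha_0$. Then $(x_+,x_-)$ and
$(y_+,y_-)$ are proportional, so every nonzero combination of them has asymmetry
$\alpha_0$. By Eq.(\ref{master}), for each of the other decays and for any
$\zeta$,
\begin{equation}
\label{dilution}
\alpha=(1-f)\,\alpha_0+f\,\alpha_{\rm abs},\qquad f=\Br_{\rm abs}/\Br .
\end{equation}
In this case an asymmetry departs from $\alpha_0$ only through rescattering.

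\subsection{Hara's theorem}

The parity-violating parts of the two orderings are $x_A=(x_+-x_-)/2$ and
$y_A=(y_+-y_-)/2$. Put
\begin{equation}
r=y_A/x_A .
\end{equation}
Since $\re A(\Sigma^+\to p\gamma)=\zeta(x_A-y_A)$, Hara's theorem requires
$r=+1$ in the SU(3) limit. The theorem-violating prescription of
ref.\cite{Zen99} adds the two orderings, which means $r=-1$ in that limit.

The sign of $r$ can be found without calculating any parity-conserving
amplitude. Namely, $r>0$ whenever both $\Xi^0$ asymmetries are negative and
\begin{equation}
\label{signtest}
|H_-(\Sigma^+\to p\gamma)|<\zeta\,(|x_-|+|y_-|).
\end{equation}
Indeed, if $x_-y_-\le0$, Eq.(\ref{SR1}) would make $|\re H_-|$ equal to the
right-hand side of (\ref{signtest}), which is impossible. Hence $x_-y_->0$.
Negative asymmetries mean that $|x_-|>|x_+|$ and $|y_-|>|y_+|$. Thus $x_A$ has
the sign of $-x_-$ and $y_A$ has the sign of $-y_-$, whatever the signs of $x_+$
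and $y_+$. It follows that $r>0$.

\section{SPECIFIC DECAYS AND PREDICTIONS}

\subsection{Absorptive parts}

The multipoles are needed only 40--110 MeV above threshold. I take them from the
pseudovector Born terms \cite{CGLN,PDT}. Let $M,E,Q,\kappa$ be the mass, c.m.\
energy, charge and anomalous moment of the baryon that absorbs the photon.
Primes refer to the baryon accompanying the pion. Let $\omega$ be the pion
energy, $z=\hat k\cdot\hat q$, and
\begin{equation}
\Delta_s=2Wk,\quad \Delta_u=-2k(E'+qz),\quad c=k(\omega-qz),\quad
D=\frac{Q}{\Delta_s}+\frac{Q'}{\Delta_u}.
\end{equation}
Apart from a factor $eG$, the invariant amplitudes are
\begin{equation}
a_1=D+\frac{\kappa+\kappa'}{4M^2},\quad a_2=\frac Dc,\quad
a_4=-\frac1{2M}\Big(\frac{\kappa}{\Delta_s}+\frac{\kappa'}{\Delta_u}\Big),\quad
a_{34}\equiv a_3-a_4=\frac{\kappa'}{M\Delta_u}.
\end{equation}
With $W_\pm=W\pm M$, $\rho=q/(E'+M')$ and
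$N=eG\,W_-\sqrt{(E+M)(E'+M')}/(8\pi W)$,
\begin{equation}
\begin{aligned}
F_1&=N\,(a_1+W_-a_4+c\,a_{34}/W_-), & F_3&=Nq\,(W_-a_2+a_{34}),\\
F_2&=N\rho\,(-a_1+W_+a_4+c\,a_{34}/W_+), & F_4&=Nq\rho\,(-W_+a_2+a_{34}).
\end{aligned}
\end{equation}
The multipoles are the following averages over $-1\le z\le1$:
\begin{equation}
\label{proj}
E_{0+}=\Big\langle F_1-zF_2+\frac{1-z^2}{2}F_4\Big\rangle,\qquad
M_{1-}=\Big\langle -zF_1+F_2+\frac{1-z^2}{2}F_3\Big\rangle .
\end{equation}
All the integrals are elementary.

For nucleons I use $M=M'=938.9$ MeV, $m_\pi=139.57$ MeV, $\kappa_p=1.793$ and
$\kappa_n=-1.913$. The coupling is $G=\sqrt2g$ for charged pions, $g$ for
$\pi^0p$ and $-g$ for $\pi^0n$, with $g^2/4\pi=13.7$. For example, for
$\gamma n\to\pi^-p$ at $W=m_\Lambda$ the terms of Eq.(\ref{proj}) are, in units
of $10^{-3}/m_\pi$,
\[
E_{0+}=-30.40+0.16+4.09,\qquad M_{1-}=-3.00+7.60-8.75 .
\]
For $\gamma\Sigma^-\to\pi^-\Lambda$ I keep only the charge terms. In the c.m.\
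Coulomb gauge they add up to
$eGD\,\bar u'\gamma_5(\gamma\!\cdot\!k\;\gamma\!\cdot\!\epsilon
-\Delta_s\,q\!\cdot\!\epsilon/c)\,u$ for any $M'$, so the same formulas apply.
Here $G=g_A(M+M')/(\sqrt2F_\pi)=10.6$, with $F_\pi=92.3$ MeV and $g_A=0.60$ from
$\Sigma^-\to\Lambda e\bar\nu$.

\begin{table}[ht]
\centering
\caption{Input to Eq.(\ref{abs}). Momenta are in MeV, and multipoles in units of
$10^{-3}/m_\pi$.}
\begin{tabular}{lrrrrrr}
\hline
Chain & $k$ & $q$ & $E_{0+}$ & $M_{1-}$ & $S$ & $P$\\
\hline
$\Lambda\to p\pi^-\to n\gamma$ & 162.8 & 99.7 & $-26.14$ & $-4.16$ & $0.729$ & $0.332$\\
$\Lambda\to n\pi^0\to n\gamma$ & 162.8 & 99.7 & $0.69$ & $-2.95$ & $-0.515$ & $-0.235$\\
$\Sigma^+\to n\pi^+\to p\gamma$ & 224.1 & 185.7 & $16.1$ & $2.6$ & $0.02$ & $0.71$\\
$\Sigma^+\to p\pi^0\to p\gamma$ & 224.1 & 185.7 & $-1.85$ & $-7.2$ & $-0.54$ & $0.45$\\
$\Xi^-\to\Lambda\pi^-\to\Sigma^-\gamma$ & 118.4 & 139.5 & $-8.06$ & $-2.70$ & $0.98$ & $-0.20$\\
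\hline
\end{tabular}
\end{table}

The results are in Table 3. The amplitudes $S$ and $P$ follow from the measured
nonleptonic rates and asymmetries, with strong phases removed. In particular, I
use the fraction $0.641$ and the asymmetry $0.755$ for $\Lambda\to p\pi^-$, and
the asymmetry $-0.39$ for $\Xi^-\to\Lambda\pi^-$. The $\Delta I=1/2$ rule
supplies the $n\pi^0$ entries and the relative sign of the two $\Sigma^+$
channels. Eq.(\ref{abs}) gives
\begin{align}
\Lambda\to n\gamma:&\quad \Br_{\rm abs}=0.63\pm0.10,
&\alpha_{\rm abs}&=-0.07\pm0.07,\label{absL}\\
\Xi^-\to\Sigma^-\gamma:&\quad \Br_{\rm abs}=0.106\pm0.021,
&\alpha_{\rm abs}&=+0.14\pm0.14.\label{absX}
\end{align}

The errors are my estimates of the non-Born terms. At threshold, the Born values
of $E_{0+}$ for $\pi^-p$ and $\pi^0n$ are $-31.0$ and $0.4$. They may be
compared with the measured $-31.9\pm0.8$ \cite{Briscoe} and with the chiral
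prediction $2.1$ \cite{BKM}. The combination entering ${\cal E}$ differs by 7\%.
I therefore assign 8\% to ${\cal E}$ for the $\Lambda$, 10\% to ${\cal E}$ for
the $\Xi^-$, and 100\% to the small ${\cal M}$. The rate in Eq.(\ref{absX})
agrees with the limit of about $10^{-4}$ found in ref.\cite{KS}.

In $\Sigma^+\to p\gamma$ the large charged-pion multipole multiplies the almost
vanishing $S(\Sigma^+\to n\pi^+)$, and Table 3 gives only
$\Br_{\rm abs}\approx0.02$. For the $\Xi^0$ the only open channel is
$\Lambda\pi^0$, which has no charge terms. Multipoles of the size found for
$\pi^0n$ then give $\Br_{\rm abs}$ of order $0.01$. I neglect the absorptive
parts of these three decays.

\subsection{$\Sigma^+\to p\gamma$ and $\Lambda\to n\gamma$}

Eqs.(\ref{moduli}) and (\ref{xy}) give $|y_-|=6.05\pm0.19$,
$|y_+|=2.44\pm0.23$, and
\begin{equation}
\begin{aligned}
|x_-|&=12.26\pm0.52, & |x_+|&=4.0\pm1.0 &&\mbox{(Set I)},\\
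|x_-|&=11.44\pm0.23, & |x_+|&=4.62\pm0.42 &&\mbox{(Set II)}.
\end{aligned}
\end{equation}
A negative $x_-y_-$ would give $|H_-(\Sigma^+\to p\gamma)|\approx18$, against
the measured $6.19\pm0.13$. A negative $x_+y_+$ would give $|H_+|=6.4\pm1.0$ (I)
or $7.1\pm0.5$ (II), against $2.65\pm0.22$. Both signs are therefore positive.
This discrete choice is the only use made of the $\Sigma^+$ and $\Lambda$
radiative data in Table 4.

\begin{table}[ht]
\centering
\caption{Predictions from the $\Xi^0$ decays for $\zeta=1$. The errors come from
the input data and from Eq.(\ref{absL}). They do not cover the assumptions of
Section 3.2.}
\begin{tabular}{lrrr}
\hline
 & Set I & Set II & Experiment\\
\hline
$\Br(\Sigma^+\to p\gamma)$ & $0.90\pm0.13$ & $0.74\pm0.07$ & $0.996\pm0.028$\\
$\alpha(\Sigma^+\to p\gamma)$ & $-0.88^{+0.19}_{-0.11}$ & $-0.72\pm0.12$ & $-0.69\pm0.05$\\
$\Br(\Lambda\to n\gamma)$ & $0.83\pm0.11$ & $0.86\pm0.11$ & $0.832\pm0.066$\\
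$\alpha(\Lambda\to n\gamma)$ & $-0.18\pm0.09$ & $-0.25\pm0.07$ & $-0.16\pm0.11$\\
\hline
\end{tabular}
\end{table}

With Set I, all four predictions agree with experiment within about one standard
deviation. With Set II three do, while the $\Sigma^+$ amplitude is 14\% too
small, a deficit of about $3\sigma$. That rate alone would require
$\zeta=1.16\pm0.06$. A correction of this size is to be expected. If the quark
relations were imposed on $(m_i+m_f)H_\pm$, which is the normalization of
ref.\cite{Chen}, the terms of the sum rules would acquire factors between 1.14
and 1.22. The prediction for $\alpha(\Sigma^+\to p\gamma)$ does not depend on
$\zeta$.

The absorptive part is essential. Without it, Eq.(\ref{SR2}) gives
$\Br(\Lambda\to n\gamma)\approx0.2$, a quarter of the BESIII value. With it one
has $f\approx0.76$, and Eq.(\ref{dilution}) reduces $\alpha_0=-0.72$ to $-0.23$.
For the $\Sigma^+$ one has $f\approx0$, and the asymmetry stays at $\alpha_0$.
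This explains the pattern noted in Section 2. The pre-BESIII value
$\Br(\Lambda\to n\gamma)=1.75\pm0.15$ is incompatible with Table 4.

\subsection{Joint description}

Table 5 gives all ten observables at the two points
\begin{align}
(x_-,x_+,y_-,y_+)&=(12.2,\ 5.0,\ 6.0,\ 2.4), & \zeta&=1 &&\mbox{(Set I)},\\
(x_-,x_+,y_-,y_+)&=(11.5,\ 4.7,\ 5.9,\ 2.4), & \zeta&=1.11 &&\mbox{(Set II)}.
\end{align}
The absorptive parts are held at their central values, and $\chi^2$ contains
only the errors of $\Br$ and $\alpha$ in Table 1. The points were chosen by
hand, so the minima of $\chi^2$ can only be lower.

\begin{table}[ht]
\centering
\caption{Joint description, compared with the fit of ref.\cite{Chen} to Set I.}
\begin{tabular}{lrrrrrr}
\hline
 & \multicolumn{2}{c}{Set I} & \multicolumn{2}{c}{Set II}
 & \multicolumn{2}{c}{Ref.\cite{Chen}}\\
Decay & $\Br$ & $\alpha$ & $\Br$ & $\alpha$ & $\Br$ & $\alpha$\\
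\hline
$\Sigma^+\to p\gamma$ & 0.993 & $-0.701$ & 0.992 & $-0.711$ & 0.996 & $-0.685$\\
$\Lambda\to n\gamma$ & 0.802 & $-0.217$ & 0.876 & $-0.255$ & 0.831 & $-0.17$\\
$\Xi^0\to\Lambda\gamma$ & 1.218 & $-0.724$ & 1.183 & $-0.716$ & 1.241 & $-0.746$\\
$\Xi^0\to\Sigma^0\gamma$ & 3.859 & $-0.712$ & 3.426 & $-0.714$ & 3.68 & $-0.716$\\
$\Xi^-\to\Sigma^-\gamma$ & 0.106 & $+0.14$ & 0.106 & $+0.14$ & 0.127 & $-0.716$\\
\hline
Parameters & \multicolumn{2}{c}{4} & \multicolumn{2}{c}{5} & \multicolumn{2}{c}{8}\\
$\chi^2$/d.o.f. & \multicolumn{2}{c}{3.4/6} & \multicolumn{2}{c}{3.6/5}
 & \multicolumn{2}{c}{2.0/2}\\
\hline
\end{tabular}
\end{table}

\subsection{Size of SU(3) breaking}

Inequality (\ref{signtest}) holds with a margin of almost a factor of three, so
$r>0$. Rates and asymmetries do not fix the sign of $x_+x_-$, whose reversal
interchanges the dispersive parts of $A$ and $B$. There are thus two solutions,
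\begin{equation}
r=\frac{|y_-|\mp|y_+|}{|x_-|\mp|x_+|}=
\begin{cases}
0.44\pm0.08\ \ \mbox{or}\ \ 0.52\pm0.03 & \mbox{(Set I)},\\
0.53\pm0.07\ \ \mbox{or}\ \ 0.53\pm0.02 & \mbox{(Set II)}.
\end{cases}
\end{equation}
They are close to each other, and may be summarized as $r=0.5\pm0.1$.

This value calls only for ordinary SU(3) breaking. The pole-model amplitudes in
Eq.(37) of ref.\cite{Zen06}, without the single-quark term, correspond to
\begin{equation}
r=\frac{2+\varepsilon}{3}\;\frac{1-\xi}{1+\xi}=0.44 .
\end{equation}
Here $\varepsilon=2/3$ reduces the photon coupling of the strange quark, and
$\xi=1/3$ is the ratio of the quark mass difference to the excitation energy.
With the same breaking, the theorem-violating prescription gives $-0.44$.

Whichever solution applies to $A$, the other applies to $B$. The cancellation
between the two orderings therefore reduces both $\Sigma^+\to p\gamma$
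amplitudes by about the same factor. It lowers the rate and hardly changes the
asymmetry.

\subsection{$\Xi^-\to\Sigma^-\gamma$}

In the present approach this decay is purely absorptive, so Eq.(\ref{absX}) is
the prediction. Its rate agrees with experiment. Its asymmetry lies within the
range $(-0.18,\,0.38)$ of the chiral calculation \cite{Shi}.

The fit of ref.\cite{Chen} has real amplitudes and predicts
$\alpha=-0.716\pm0.033$. This value can be checked without the assumptions of
Section 3.2. Eq.(\ref{master}) requires
\begin{equation}
\Br\ \ge\ \Br_{\rm abs}\,\frac{1+\alpha_{\rm abs}}{1+\alpha},
\end{equation}
which for $\alpha=-0.716$ means $\Br\ge0.42$. Even with $E_{0+}$ lowered by 20\%
and the sign of $M_{1-}$ reversed, the bound is $0.20$. The measured value is
$0.127\pm0.023$. Such a large negative asymmetry thus conflicts with unitarity,
unless the Born estimate of $E_{0+}$ is badly wrong.

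\subsection{Omitted terms}

Two further operators are easily included. They are the transition between
spin-one pairs and the single-quark transition,
\begin{equation}
O_t=u_2d_2(\partial_{u_1}\partial_{s_2}+\partial_{u_2}\partial_{s_1})
+(u_1d_2+u_2d_1)\partial_{u_1}\partial_{s_1},\qquad
O_w=d_2\,\partial_{s_1}.
\end{equation}
Add them with strengths $t$ and $w$, and keep Eq.(\ref{xy}) as the definition of
$x$ and $y$. By Table 2, for $\zeta=1$ the right-hand sides of Eqs.(\ref{SR1})
and (\ref{SR2}) increase by
\begin{equation}
\frac43\,t+w \qquad\mbox{and}\qquad
\frac1{\sqrt6}\Big(\frac43\,t+\frac23\,w\Big)
\end{equation}
respectively. For $w=0$, elimination of $t$ reproduces the one relation among
the four decays found in ref.\cite{Dubovik}. For the dominant helicity the data
give $\frac43t+w=0.0\pm0.6$ (I) or $0.8\pm0.3$ (II), to be compared with
$x_-\approx12$. A small term of this kind could replace $\zeta\ne1$ in Set II.

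Ref.\cite{Zen20} pointed out that an enhanced $\Lambda(1405)$ pole could spoil
the original sign criterion. Such an enhancement lies outside assumption 1).
According to Table 2 of that paper, it contributes to $\Xi^0\to\Lambda\gamma$
and $\Xi^0\to\Sigma^0\gamma$ in the ratio $1:\sqrt3$, and not to
$\Sigma^+\to p\gamma$. It therefore shifts $x$ and $y$ equally and drops out of
Eq.(\ref{SR1}). It would affect Eq.(\ref{SR2}) and the value of $r$. The
$\Lambda\to n\gamma$ data show no need for it, although they cannot exclude a
shift that merely reverses the sign of a dispersive amplitude.

Finally, pion loops also have real parts. These are not known to be small, and
they need not follow the weights of $O_x$ and $O_y$. My assumption concerns the
total dispersive amplitude, and the evidence for it is Tables 4 and 5. Why it
works so well remains to be understood.

\section{SUMMARY}

The measured WRHD's are described by two real two-quark amplitudes for each
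helicity, together with the absorptive parts required by unitarity. On the data
of the latest analysis this halves the number of parameters, from eight to four.
One more parameter, of natural size, is needed when the older
$\Xi^0\to\Sigma^0\gamma$ rate is included.

The large $\Sigma^+\to p\gamma$ asymmetry follows from the two $\Xi^0$ decays.
So does the small $\Lambda\to n\gamma$ asymmetry, once rescattering through
$p\pi^-$ is included. Within the stated quark structure, the sign criterion of
ref.\cite{Zen99} becomes a measurement, $r=0.5\pm0.1$. This is what Hara's
theorem and ordinary SU(3) breaking lead one to expect.

Two measurements would test the scheme further. A more precise absolute rate of
$\Xi^0\to\Sigma^0\gamma$ would show whether the fifth parameter is needed. The
$\Xi^-\to\Sigma^-\gamma$ asymmetry should be found near $+0.1$, far from the
$-0.7$ of the eight-parameter fit.

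\end{document}
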